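\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\To}{\Rightarrow}
\newcommand{\aleq}{\approx_\alpha}
\newcommand{\tr}[1]{\llbracket #1\rrbracket}
\newcommand{\cmp}[1]{\lfloor #1\rfloor}
\newcommand{\mlam}{\underline{\lambda}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\rpo}{>_{\mathrm{rpo}}}
\DeclareMathOperator{\al}{al}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Termination and Confluence between Nominal and Higher-Order Rewriting]
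{Transferring Termination and Confluence between Nominal and Higher-Order Rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which properties of the rewriting relation can be carried between closed nominal
rewriting systems (NRSs) and combinatory reduction systems (CRSs). The translation of closed
nominal rules given by Dom\'inguez and Fern\'andez is shown to yield an isomorphism of
rewriting relations, also on terms with unknowns. In the other direction, we translate every
finite CRS into a finite closed NRS so that reachability and termination are preserved and
reflected, with no restriction on the rules. Confluence is preserved and reflected on
well-formed ground terms. This cannot be extended to terms with unknowns: no computable
translation into finite closed NRSs preserves termination while preserving and reflecting
confluence. If infinitely many rules are allowed, both properties transfer in both directions.
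\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

There are two established ways of rewriting syntax with binders. Higher-order formalisms, such
as combinatory reduction systems (CRSs)~\cite{Klop80,KOR93}, have capture-avoiding
substitution in their meta-language. Nominal rewriting systems (NRSs)~\cite{FG07,UPG04} have
only permutations of atoms and freshness constraints, so substitution has to be defined by
rules. Each formalism has its own methods for proving termination and confluence, and one would
like to use them interchangeably.

Dom\'inguez and Fern\'andez~\cite{DF15} gave translations in both directions. Their main
theorem says that a step between ground nominal terms, by a closed rule whose left-hand side is
a function application, is a step of the translated CRS. They also showed that a CRS step is
simulated by several steps of an NRS with explicit substitutions. It follows that a system
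terminates if its translation does. The converse fails for their translation of CRSs
(Example~\ref{exa:loop}), and they prove no transfer theorem for confluence.

The ideal result would be a pair of effective translations between finite systems under which
termination and confluence are both preserved and reflected. We show how much of this is true.

From NRSs to CRSs, the translation of~\cite{DF15} preserves and reflects single steps, on terms
with unknowns as well as on ground terms (Theorem~\ref{thm:exact}). From CRSs to NRSs we give a
new translation, which keeps finite systems finite. It preserves and reflects reachability,
normal forms, and termination and confluence of each term (Theorems~\ref{thm:sim}
and~\ref{thm:sn}). After a simple preprocessing, the NRS terminates on all nominal terms if and
only if the CRS terminates (Corollary~\ref{cor:main}). These results hold for every CRS,
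including those with non-left-linear or overlapping rules and nested meta-applications.

One implication is missing: a confluent CRS need not be sent to an NRS that is confluent on
terms with unknowns. We prove that no computable translation into finite closed NRSs can have
this property together with the others (Theorem~\ref{thm:imposs}). Finiteness is the only
obstacle, since every CRS has a translation with infinitely many rules for which all four
implications hold (Theorem~\ref{thm:inf}).

\medskip\noindent\textbf{Related work.}
The first translation from CRSs to NRSs is in~\cite{FGM04}, and \cite{DF15} corrects and
simplifies it. Later work adds substitution of atoms to the nominal meta-language~\cite{DF21};
we use ordinary nominal rewriting. The correspondence between nominal terms and higher-order
patterns is known from unification theory~\cite{DGM10,LV12}. Section~\ref{sec:toCRS} extends it
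to rewriting in a fairly direct way, using the cofinite freshness contexts of~\cite{DGM10}. Our
principal contributions are in Sections~\ref{sec:toNRS} and~\ref{sec:conf}.

The closest result on termination is due to Bloo and Rose~\cite{BR96}. They add explicit
substitutions to an arbitrary CRS and prove that confluence is preserved, but obtain
preservation of termination only for the \emph{structure-preserving} CRSs. A particular calculus
outside that class is treated in~\cite{BKR97}. We know of no earlier such result for all CRSs.
Our rules resemble those of~\cite{BR96}, except that the terms to be substituted are represented
by closures, as in Reynolds's defunctionalisation~\cite{Rey72}. The termination proof adapts the
labelled path ordering of Bloo and Geuvers~\cite{BG99}, a form of semantic
labelling~\cite{Zan95}. The transfer of ground confluence uses Hardin's interpretation
method~\cite{Har89}.

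For the $\lambda$-calculus alone, the tension between termination and confluence with unknowns
was exposed by Melli\`es~\cite{Mel95}, and calculi with both properties are given
in~\cite{DG01,Kes09}. Our negative result concerns the class of all CRSs. It rests on Nipkow's
critical pair lemma~\cite{MN98,Nip91} and on an analogue for CRSs of the undecidability of
ground confluence for terminating first-order systems~\cite{KNO90}. Criteria for ground
confluence of NRSs are studied in~\cite{Kik22}. The proof of Theorem~\ref{thm:inf} follows the
proof of Toyama's theorem in~\cite{KMTV94}; modularity results of this kind fail for CRSs in
general~\cite{AOS10}.

\medskip\noindent\textbf{Overview of the paper.}
Section~\ref{sec:prelim} fixes the two formalisms. Section~\ref{sec:toCRS} treats the
translation from NRSs to CRSs, and Section~\ref{sec:toNRS} the new translation from CRSs to
NRSs. Section~\ref{sec:conf} is about confluence on terms with unknowns.
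Section~\ref{sec:examples} contains examples, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

A \emph{signature} $\Sigma$ is a set of function symbols with fixed arities. Tuples, which are
primitive in~\cite{DF15}, are regarded as function symbols, one for each length. A system is
\emph{finite} if its signature and its set of rules are finite. A \emph{reduct} of a term is
obtained by zero or more steps. A term is \emph{terminating} if it has no infinite reduction,
and \emph{confluent} if any two of its reducts are joinable, that is, have a common reduct.

\subsection{Nominal Rewriting}

We use \emph{atoms} $a,b,\ldots$, \emph{unknowns} $X,Y,\ldots$ (the variables of~\cite{DF15})
and finite permutations $\pi$ of atoms. \emph{Nominal terms} are given by
\[ s,t ::= a \mid \pi\cdot X \mid [a]t \mid f(t_1,\ldots,t_n), \]
and are \emph{ground} if they contain no unknowns. A permutation acts on all atoms of a term,
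with $\pi\cdot(\pi'\cdot X)=(\pi\circ\pi')\cdot X$. A substitution $\theta$ replaces
$\pi\cdot X$ by $\pi\cdot\theta(X)$ and may capture atoms.

A \emph{freshness context} $\Delta$ is a set of constraints $a\#X$. We write
$\Delta\vdash a\#t$ if every occurrence of $a$ as a subterm of $t$ is in the scope of $[a]$, and
$\pi^{-1}(a)\#X\in\Delta$ for every $\pi\cdot X$ in $t$ outside the scope of $[a]$. The relation
$\Delta\vdash s\aleq t$ is the least congruence such that
\begin{itemize}
\item $\pi\cdot X\aleq\pi'\cdot X$ if $a\#X\in\Delta$ whenever $\pi(a)\neq\pi'(a)$;
\item $[a]s\aleq[b]t$ if $\Delta\vdash b\#s$ and $(a\ b)\cdot s\aleq t$.
\end{itemize}

\begin{defi}[Nominal rewriting]
A \emph{rule} $\nabla\vdash l\to r$ consists of a finite context and two terms, where $l$ is not
of the form $\pi\cdot X$ and contains all unknowns of $\nabla$ and $r$. Its \emph{variants} are
obtained by renaming its atoms and unknowns bijectively. An NRS is a set of rules. We write
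$\Delta\vdash s\to t$ if $s=C[s']$ and, for a variant $\nabla\vdash l\to r$ of a rule and some
$\theta$, we have $\Delta\vdash\nabla\theta$, $\Delta\vdash l\theta\aleq s'$ and
$\Delta\vdash C[r\theta]\aleq t$.
\end{defi}

The next definition restates the closedness conditions of~\cite{DF15}. An atom $a$ is
\emph{captured} at an occurrence $\pi\cdot X$ if that occurrence is in the scope of $[\pi(a)]$.

\begin{defi}[Closedness]\label{def:closed}
A rule $\nabla\vdash l\to r$ is \emph{closed} if the following hold, where occurrences range
over both $l$ and $r$.
\begin{enumerate}
\item Every occurrence of an atom $a$ as a subterm is in the scope of $[a]$.
\item If $a\#X\notin\nabla$ and $a$ is captured at some occurrence of $X$, then it is captured
at all of them. We write $B_X$ for the finite set of these atoms $a$.
\item If $a\#X\notin\nabla$ and $a\notin B_X$, then $\pi(a)$ is the same for all occurrences
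$\pi\cdot X$.
\end{enumerate}
\end{defi}

A context $\Delta$ is \emph{saturated} if $S_X=\{a\mid a\#X\notin\Delta\}$ is finite for every
$X$. Closed rewriting~\cite{FG07,DF15} of a term $s$ in a finite context $\Delta$ uses variants
with new atoms, and assumes that these are fresh for the unknowns of $s$. We make all such
assumptions at the start, by adding $a\#X$ to $\Delta$ for every $X$ and every atom $a$ that
does not occur in $\Delta$ or $s$. This gives a saturated context. The proof of
Theorem~\ref{thm:exact} shows that it then makes no difference whether all variants are used or
only those with new atoms.

An NRS is \emph{terminating} if all terms are terminating in all contexts. It is
\emph{confluent} if all terms are confluent, modulo $\aleq$, in all saturated contexts, and
\emph{ground confluent} if all ground terms are.

\subsection{Combinatory Reduction Systems}

We use atoms as the variables of CRSs. \emph{Meta-terms} are given by
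\[ s,t ::= a \mid [a]t \mid f(t_1,\ldots,t_n) \mid Z(t_1,\ldots,t_n), \]
modulo $\alpha$-equivalence, where $Z$ is a meta-variable of arity $n$. A \emph{term} has no
meta-variables, so terms are the same as ground nominal terms modulo $\aleq$. A meta-term is
\emph{closed} if it has no free atoms. It is a \emph{pattern} if the arguments of each
meta-application are pairwise distinct bound atoms.

We write $t\{\vec a:=\vec u\}$ for simultaneous capture-avoiding substitution. A
\emph{valuation} $\sigma$ assigns to each $n$-ary $Z$ a substitute $\mlam a_1\ldots a_n.u$,
whose \emph{body} $u$ is a term. It acts homomorphically on meta-terms, without capturing the
free atoms of substitutes, and $\sigma(Z(\vec t\,))=u\{\vec a:=\sigma(\vec t\,)\}$.

\begin{defi}[CRS]
A \emph{rule} $l\To r$ is a pair of closed meta-terms, where $l$ is a pattern headed by a
function symbol and contains all meta-variables of $r$. A CRS is a set of rules over a signature
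$\Sigma$. Its rewriting relation on $\Sigma$-terms is the closure under contexts of the
\emph{root steps} $\sigma(l)\To\sigma(r)$. The CRS is \emph{terminating} or \emph{confluent} if
all $\Sigma$-terms are. A rule is \emph{substitution-free} if $r$ is a pattern too, and
\emph{guarded} if $r$ is headed by a function symbol. A CRS has one of these two properties if
all its rules do.
\end{defi}

We use the following standard facts~\cite{KOR93}. Steps create no free atoms, and are preserved
by permutations and by capture-avoiding substitutions. Consequently, if the body of each
$\sigma(Z)$ reduces to that of $\sigma'(Z)$, then $\sigma(m)\To^*\sigma'(m)$ for every meta-term
$m$. Also, if $l$ is a pattern containing $Z$, the body of $\sigma(Z)$ is a subterm of
$\sigma(l)$ up to a permutation.

\section{Translating from NRSs to CRSs}\label{sec:toCRS}

The left-hand side of a closed nominal rule may be an abstraction. In this section we allow the
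same in CRS rules. Lemma~\ref{lem:box} shows how to return to the usual format.

\subsection{Translating Terms and Rules}

\begin{defi}[Term translation]
Let $\Delta$ be saturated. For each unknown $X$, fix a list $\vec s_X$ enumerating $S_X$ and a
new function symbol $\bX$ of arity $|S_X|$. The term $\tr t$ is obtained from $t$ by replacing
each $\pi\cdot X$ by $\bX(\pi\vec s_X)$. A term over the extended signature is \emph{open} if
the arguments of each $\bX$ in it are pairwise distinct atoms.
\end{defi}

\begin{lem}\label{lem:terms}
We have $\tr{\pi\cdot t}=\pi\cdot\tr t$. Moreover, $\Delta\vdash a\#t$ if and only if $a$ is not
free in $\tr t$, and $\Delta\vdash s\aleq t$ if and only if $\tr s=\tr t$. The image of
$\tr\cdot$ is the set of open terms.
\end{lem}
\begin{proof}
By induction on terms. The atom $a$ occurs in $\pi\vec s_X$ exactly when
$\pi^{-1}(a)\#X\notin\Delta$, and $\pi\vec s_X=\pi'\vec s_X$ exactly when $\pi$ and $\pi'$ agree
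on $S_X$. The other cases are the usual clauses for free atoms and $\alpha$-equivalence.
Finally, every list of $|S_X|$ distinct atoms has the form $\pi\vec s_X$.
\end{proof}

\begin{defi}[Rule translation]
Let $\nabla\vdash l\to r$ be closed, and let $\vec b_X$ enumerate $B_X$. Its translation
$\hat l\To\hat r$ is obtained by replacing each $\pi\cdot X$ by the meta-application
$X(\pi\vec b_X)$. For a closed NRS $N$, we write $\hat N$ for the set of translated rules.
\end{defi}

This is the rule translation of~\cite{DF15}, presented differently. By conditions (1) and (2) of
Definition~\ref{def:closed}, $\hat l$ and $\hat r$ are closed patterns, so the rule is
substitution-free. Variants have the same translation, up to the names of meta-variables and the
order of their arguments.

\begin{lem}[Instantiation]\label{lem:inst}
Let $\nabla\vdash l\to r$ be closed and $\Delta\vdash\nabla\theta$. Put
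$\sigma_\theta(X)=\pi\cdot(\mlam\vec b_X.\tr{X\theta})$, where $\pi\cdot X$ is an occurrence of
$X$ in the rule. Then $\sigma_\theta$ does not depend on the occurrences chosen,
$\sigma_\theta(\hat l)=\tr{l\theta}$ and $\sigma_\theta(\hat r)=\tr{r\theta}$.
\end{lem}
\begin{proof}
Let $d$ be free in $\mlam\vec b_X.\tr{X\theta}$. Then $d\notin B_X$, and $d\#X\notin\nabla$ by
Lemma~\ref{lem:terms}. By condition (3), $\pi(d)$ does not depend on the occurrence, so neither
does $\sigma_\theta(X)$. Since $d\notin B_X$, the atom $\pi(d)$ is not abstracted above any
occurrence of $X$. Hence $\sigma_\theta$ can be applied without renaming the binders of the
rule. At the occurrence $\pi\cdot X$ it produces
$\sigma_\theta(X)(\pi\vec b_X)=\pi\cdot\tr{X\theta}=\tr{(\pi\cdot X)\theta}$.
\end{proof}

\subsection{Simulating Nominal Rewrite Steps}

\begin{thm}[Exact simulation]\label{thm:exact}
Let $N$ be a closed NRS and $\Delta$ a saturated context. Then $\Delta\vdash s\to t$ in $N$ if
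and only if $\tr s\To\tr t$ in $\hat N$. Every reduct of an open term is open. Thus $\tr\cdot$
is an isomorphism between nominal rewriting modulo $\aleq$ and $\hat N$ on open terms.
\end{thm}
\begin{proof}
A nominal step gives a CRS step by Lemmas~\ref{lem:terms} and~\ref{lem:inst}.

Conversely, let $\tr s\To u$. The redex is neither an atom nor headed by a symbol $\bX$. So
$s=C[s']$, $\tr{s'}=\sigma(\hat l)$ and $u=\tr C[\sigma(\hat r)]$ for a rule
$\nabla\vdash l\to r$. Choose a variant of this rule whose atoms occur neither in $s$ nor in
$S_Y$ for any $Y$ in $s$. No atom of the rule is then free in a substitute $\sigma(X)$, so we
can write $\sigma(X)=\mlam\vec b_X.u_X$. The body $u_X$ is a permuted subterm of $\tr{s'}$.
Hence it is open, and $u_X=\tr{X\theta}$ for a substitution $\theta$.

If $a\#X\in\nabla$, then $a$ is an atom of the rule outside $B_X$, so it is not free in $u_X$.
Thus $\Delta\vdash\nabla\theta$. The permutations in the rule fix the free atoms of $\sigma(X)$,
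so $\sigma_\theta=\sigma$. Lemma~\ref{lem:inst} now gives $\Delta\vdash l\theta\aleq s'$ and
$u=\tr{C[r\theta]}$. So $u$ is open, and $\Delta\vdash s\to t$ for every $t$ with $\tr t=u$.
\end{proof}

\begin{cor}\label{cor:exact}
A closed NRS $N$ is terminating if and only if $\hat N$ is. It is ground confluent if and only
if $\hat N$ is confluent, and confluent if and only if $\hat N$ is confluent on open terms.
\end{cor}
\begin{proof}
It only remains to show that termination of $\hat N$ on $\Sigma$-terms implies termination of
$N$. An infinite reduction in any context is also one in the context of all constraints, where
each $\bX$ is a constant. Translate it and replace these constants by $[a]a$. The result is an
infinite reduction of $\Sigma$-terms.
\end{proof}

Closedness cannot be dropped. The rule $\mathsf{eq}(a,b)\to\mathsf{false}$ rewrites
$\mathsf{eq}(a,b)$ but not $\mathsf{eq}(a,a)$, whereas CRS steps are preserved by $\{b:=a\}$.

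\begin{prop}\label{prop:onto}
Every substitution-free rule is the translation of a closed nominal rule.
\end{prop}
\begin{proof}
Choose representatives of the two sides, and let $B$ be the set of their bound atoms. For each
$n$-ary meta-variable $Z$ take distinct atoms $z_1,\ldots,z_n\notin B$, and replace
$Z(a_1,\ldots,a_n)$ by $(z_1\ a_1)\cdots(z_n\ a_n)\cdot Z$. Let $\nabla$ contain $a\#Z$ for all
$a\in B$ and all $Z$ in the rule. Each $z_i$ is captured at every occurrence of $Z$. Every other
atom outside $B$ is fixed by these permutations and is never captured. So the rule is closed,
$B_Z=\{z_1,\ldots,z_n\}$, and its translation is the given rule.
\end{proof}

From now on we identify closed NRSs with substitution-free CRSs, and write their rules in CRS
notation.

\subsection{Guarded Systems}

Let $\Box$ be a new unary symbol. For a meta-term $t$, put $t^\Box=\Box(t^\circ)$, where
\[ a^\circ=a,\qquad ([a]t)^\circ=[a]t^\Box,\qquad
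f(\vec t\,)^\circ=f(\vec t^{\,\Box}),\qquad Z(\vec t\,)^\circ=Z(\vec t^{\,\circ}). \]
Let $R^\Box$ consist of the rules $l^\Box\To r^\Box$ for $l\To r$ in $R$. It is a guarded CRS in
the usual format, even if some left-hand sides of $R$ are abstractions.

\begin{lem}[Boxes]\label{lem:box}
The one-step reducts of $s^\Box$ in $R^\Box$ are the terms $t^\Box$ with $s\To t$ in $R$.
Moreover, $R^\Box$ is terminating if and only if $R$ is.
\end{lem}
\begin{proof}
The map $\circ$ commutes with substitution. Hence $\sigma(m)^\Box=\sigma^\circ(m^\Box)$, where
$\sigma^\circ$ applies $\circ$ to the bodies of $\sigma$, and $s\To t$ implies
$s^\Box\To t^\Box$. A redex in $s^\Box$ is headed by $\Box$, so it is $u^\Box$ for a subterm $u$
of $s$. Every meta-variable of $l^\Box$ is directly below a $\Box$, so the matching valuation
has the form $\sigma^\circ$, and $u=\sigma(l)$. This proves the first claim, and that
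termination of $R^\Box$ implies that of $R$. Erasing $\Box$ commutes with valuations, so it
sends every step of $R^\Box$, between arbitrary terms, to a step of $R$. This gives the converse.
\end{proof}

\section{Translating from CRSs to NRSs}\label{sec:toNRS}

\subsection{Overview of the Problem}

The translation of~\cite{DF15} replaces a meta-application $Z(t)$ by an explicit substitution
$\mathsf{sub}([a]Z,t)$. The term $t$ can then be rewritten even when $a$ does not occur in the
instance of $Z$, in which case the CRS would never have built it.

\begin{exa}\label{exa:loop}
The CRS $f([a]Z(a))\To Z(f([b]0))$ is terminating, since each step decreases the number of
symbols $f$ plus twice the number of occurrences of atoms as subterms. Its translation
in~\cite{DF15} contains $f([a]Z)\to\mathsf{sub}([a]Z,f([b]0))$. This rule rewrites $f([b]0)$ to
a term containing $f([b]0)$.
\end{exa}

We postpone building $t$ until an occurrence of $a$ has been found. Each meta-application gets
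its own function symbol, which stands for the text of $t$ and stores only the values of the
meta-variables and bound atoms that $t$ may need. The stored terms are parts of the redex, so
rewriting them does no harm.

\subsection{Transforming CRS Rules}

Fix a CRS $R$ over $\Sigma$. For each rule $l\To r$, fix a representative of $r$ with distinct
binders. Let $Z_1,\ldots,Z_k$ be the meta-variables of $r$, with arities $n_1,\ldots,n_k$, and
let $\bE$ be the list
\[ [\vec a_1]Z_1(\vec a_1),\ \ldots,\ [\vec a_k]Z_k(\vec a_k), \]
where $[\vec a]$ denotes a sequence of abstractions of distinct atoms.

\begin{defi}[Closures]
A \emph{site} is an occurrence $o$ in $r$ of a meta-application $Z(t_1,\ldots,t_n)$ with
$n\geq1$. Let $\vec y=y_1,\ldots,y_m$ be the atoms bound above it. To $o$ we associate a new
\emph{closure symbol} $\cl_o$ of arity $1+k+m$, whose arguments have the \emph{binding arities}
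$n,n_1,\ldots,n_k,0,\ldots,0$. The \emph{meaning} of $\cl_o$ is the closed meta-term
\[ M_o=W(t_1,\ldots,t_n)\{\vec y:=\vec Y\}, \]
where $W$ is a new $n$-ary meta-variable and $\vec Y$ are new nullary ones. The arguments of
$\cl_o$ correspond, in order, to $W,Z_1,\ldots,Z_k,Y_1,\ldots,Y_m$.

For a subterm $t$ of $r$, the meta-term $\cmp t$ is obtained by replacing each outermost site
$o$ in $t$, with head $Z$ and bound atoms $\vec y$, by $\cl_o([\vec a]Z(\vec a),\bE,\vec y)$.
\end{defi}

\begin{defi}[Rule translation]\label{def:N}
The system $\NN(R)$ has a \emph{main rule} $l\to\cmp r$ for each rule $l\To r$ of $R$. For each
site $o$ as above it has the following \emph{closure rules}, where $\cl_o\langle P\rangle$
abbreviates $\cl_o([a_1]\cdots[a_n]P,\bE,\vec Y)$ and $U,U_1,U_2,\ldots$ are new meta-variables:
\[
\begin{array}{lrcll}
(\mathrm{var}) & \cl_o\langle a_i\rangle &\to& \cmp{t_i}\{\vec y:=\vec Y\} & (1\leq i\leq n)\\[.5ex]
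(\mathrm{gc}) & \cl_o\langle U\rangle &\to& U & (U\text{ nullary})\\[.5ex]
(\mathrm{fun}) & \cl_o\langle f(U_1(\vec a),\ldots,U_q(\vec a))\rangle &\to&
 f(\cl_o\langle U_1(\vec a)\rangle,\ldots,\cl_o\langle U_q(\vec a)\rangle) & (f\in\Sigma)\\[.5ex]
(\mathrm{abs}) & \cl_o\langle[b]U(\vec a,b)\rangle &\to& [b]\cl_o\langle U(\vec a,b)\rangle.
\end{array}
\]
\end{defi}

All these rules are substitution-free, so $\NN(R)$ is a closed NRS. Each site contributes
$n+|\Sigma|+2$ rules, so $\NN(R)$ is finite and computable when $R$ is finite. We shall use the
following feature of the rules:
\begin{equation}\label{eq:flat}
\text{in a right-hand side, no function symbol lies below a closure symbol.}
\end{equation}

In the rest of this section, $\To$ refers to $R$ and $\to$ to $\NN(R)$. Terms are ground and may
contain closure symbols. A term is \emph{pure} if it is a $\Sigma$-term. It is
\emph{well-formed} if each argument of each closure symbol in it begins with at least as many
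abstractions as its binding arity. This is the discipline that calculi of explicit substitutions
build into their syntax. Well-formed terms are closed under $\to$, because the right-hand sides
respect binding arities and no step removes a leading abstraction.

\subsection{Simulating CRS Rewrite Steps}

\begin{defi}[Projection]
The pure term $s^\bullet$ is defined by induction on $s$. The map $\bullet$ fixes atoms and
commutes with abstractions and with the symbols of $\Sigma$. Let $s=\cl_o(s_0,\ldots,s_{k+m})$.
Suppose that each $s_j^\bullet$ has the form $[\vec a]u_j$, where the length of $\vec a$ is the
binding arity of that argument. Then $s^\bullet=\tau(M_o)$, where $\tau$ assigns
$\mlam\vec a.u_j$ to the meta-variable corresponding to $s_j$. Otherwise $s^\bullet=[a]a$.
\end{defi}

Projection fixes pure terms, commutes with permutations and creates no free atoms. Call a term
\emph{admissible} if it is well-formed or if $R$ is guarded. Subterms and reducts of admissible
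terms are admissible.

\begin{lem}[Projection of steps]\label{lem:proj}
Let $s\to t$.
\begin{enumerate}
\item If the step uses a closure rule, then $s^\bullet=t^\bullet$.
\item If it uses a main rule and is not below a closure symbol, then $s^\bullet\To t^\bullet$.
\item If $s$ is admissible, then $s^\bullet\To^*t^\bullet$.
\end{enumerate}
\end{lem}
\begin{proof}
For a valuation $\sigma$, let $\sigma^\bullet$ be obtained by projecting its bodies. If $P$ is a
pattern over $\Sigma$, then $\sigma(P)^\bullet=\sigma^\bullet(P)$, since instantiating $P$ only
permutes atoms in the bodies. This applies to $l$ and to the members of $\bE$. So by the
definition of $M_o$, the $\sigma$-instance of the closure that replaces a site projects to the
$\sigma^\bullet$-instance of that site. Hence, for every subterm $t'$ of $r$, with atoms
$\vec y$ bound above it,
\[ \sigma(\cmp{t'})^\bullet=\sigma^\bullet(t')\qquad\text{and}\qquad
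\sigma(\cmp{t'}\{\vec y:=\vec Y\})^\bullet=\sigma^\bullet(t'\{\vec y:=\vec Y\}). \]
Thus a root step by a main rule projects to $\sigma^\bullet(l)\To\sigma^\bullet(r)$, which gives
(2).

For a site $o$, put $v_i=\sigma^\bullet(t_i\{\vec y:=\vec Y\})$, and take $\vec a$ and $b$ not
free in $\sigma$. For each $P$ in Definition~\ref{def:N} we have
$\sigma(\cl_o\langle P\rangle)^\bullet=\sigma^\bullet(P)\{\vec a:=\vec v\}$. The four closure
rules therefore project to the four clauses defining substitution, and root closure steps
preserve the projection. The projection of a term depends only on its head and on the
projections of its immediate subterms, so (1) follows.

We prove (3) by induction on the position of the step. The only case left is a step
$s_j\to t_j$ in an argument of a closure symbol, where $s_j^\bullet\To^*t_j^\bullet$ by
induction. If $s$ is well-formed, the projections of all arguments have enough leading
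abstractions, before and after the step. If $R$ is guarded, then $\To$ preserves the number of
leading abstractions. So either $s^\bullet=t^\bullet=[a]a$, or $s^\bullet=\tau(M_o)$ and
$t^\bullet=\tau'(M_o)$, where the bodies of $\tau$ reduce to those of $\tau'$. In both cases
$s^\bullet\To^*t^\bullet$.
\end{proof}

\begin{lem}[Evaluation]\label{lem:eval}
Every well-formed term $s$ reduces to $s^\bullet$ by closure rules.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:proj}(1), it suffices to reach some pure term. Working from the inside out, we
may assume that $s=\cl_o([\vec a]u,\ldots)$ with pure arguments. We use induction on the size of
the site $o$ and then on the size of $u$. If $u=a_i$, apply (var). By~\eqref{eq:flat} the
resulting closures have pure arguments, and they belong to smaller sites. If $u$ is another
atom, apply (gc). Otherwise apply (fun) or (abs), which give closures for the same site with
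smaller $u$.
\end{proof}

\begin{thm}[Preservation and reflection of reduction]\label{thm:sim}
Let $s$ and $t$ be pure.
\begin{enumerate}
\item $s\To^+t$ if and only if $s\to^+t$.
\item $s$ is a normal form of $R$ if and only if it is a normal form of $\NN(R)$.
\item $s$ is confluent in $R$ if and only if it is confluent in $\NN(R)$.
\end{enumerate}
Moreover, $R$ is confluent if and only if all well-formed terms are confluent in $\NN(R)$.
\end{thm}
\begin{proof}
If $s\To t$, the corresponding main step gives $s\to s'$ with $s'^\bullet=t$, and $s'\to^*t$ by
Lemma~\ref{lem:eval}. Conversely, in a reduction $s\to^+t$ the first step projects to one step
of $R$, and each later step to zero or more. This proves (1). Part (2) holds because the main
rules have the left-hand sides of $R$.

Let $u$ be well-formed with $u^\bullet$ confluent in $R$, and let $u\to^*u_1,u_2$. Then
$u_1^\bullet$ and $u_2^\bullet$ are reducts of $u^\bullet$, so they have a common reduct in $R$.
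By Lemma~\ref{lem:eval} and (1), it is a common reduct of $u_1$ and $u_2$. Conversely, let a
pure $s$ be confluent in $\NN(R)$, and let $s\To^*t_1,t_2$. By (1), $t_1$ and $t_2$ have a
common reduct in $\NN(R)$, and its projection is a common reduct in $R$. The remaining claims
follow.
\end{proof}

\subsection{Preservation of Termination}

We use the recursive path ordering~\cite{Der82}. For a well-founded precedence $>$ on a possibly
infinite first-order signature, $\rpo$ is a well-founded strict order on terms. It is closed
under contexts and contains the proper subterm relation. Moreover, $g(\vec s)\rpo g'(\vec t\,)$
whenever $g>g'$ and $g(\vec s)\rpo t_j$ for all $j$.

Call a term \emph{safe} if the projection of each of its subterms is terminating in $R$.

\begin{lem}\label{lem:safe}
Every safe admissible term is terminating in $\NN(R)$.
\end{lem}
\begin{proof}
For pure terms that terminate in $R$, write $u\succ u'$ if $u\To u'$ or $u'$ is a proper subterm
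of a representative of $u$. This relation is well-founded. Indeed, passing to a subterm reduces
size, and a step in a subterm is a step in the whole term, so an infinite chain would give an
infinite reduction. Let $h(u)$ be the ordinal rank of $u$ under $\succ$. It is invariant under
permutations.

To a safe term $s$ we associate a first-order term $\ell(s)$, over a constant $\star$ and
function symbols labelled by ordinals:
\[ \ell(a)=\star,\qquad \ell([a]u)=\ell(u),\qquad
\ell(g(s_1,\ldots,s_q))=g_{h(g(s_1,\ldots,s_q)^\bullet)}(\ell(s_1),\ldots,\ell(s_q)). \]
The map $\ell$ is also invariant under permutations. Let $w(f)=0$ for $f\in\Sigma$, and let
$w(\cl_o)\geq1$ be the size of the meta-application at $o$. Put $g_\alpha>g'_\beta$ if
$(\alpha,w(g))$ is lexicographically greater than $(\beta,w(g'))$, and make $\star$ least. It
suffices to prove the following claim: if $s$ is safe and admissible and $s\to t$, then $t$ is
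safe and $\ell(s)\rpo\ell(t)$.

Suppose first that the step is at the root, with $t=\sigma(P)$ for a right-hand side $P$. By
Lemma~\ref{lem:proj}, $t^\bullet$ is terminating and $h(t^\bullet)\leq h(s^\bullet)$, strictly so
for a main rule. Consider an occurrence of a function symbol $g'$ in $P$, and let $t'$ be the
subterm of $t$ at that position. By~\eqref{eq:flat}, only abstractions and symbols of $\Sigma$
lie above it. So $t'^\bullet$ is a subterm of $t^\bullet$, and a proper one unless the
occurrence is the root. In particular, $t'^\bullet$ is terminating. Every other subterm of $t$
is an atom, an abstraction of a smaller subterm, or a permuted subterm of $s$. Hence $t$ is safe.

The label of $g'$ is smaller than $h(s^\bullet)$ unless a closure rule was used and $g'$ is the
root of $P$. In that case the labels are equal and the root of $s$ is some $\cl_o$. Then $g'$ is
in $\Sigma$ or, for (var), is the closure symbol of a site properly inside $o$, so
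$w(g')<w(\cl_o)$. Thus every labelled symbol coming from $P$ is smaller than the root of
$\ell(s)$. Each meta-application in $P$ is instantiated by a permuted proper subterm of $s$,
whose image under $\ell$ is a proper subterm of $\ell(s)$. Each atom of $P$ becomes $\star$.
Induction on $P$ gives $\ell(s)\rpo\ell(t)$.

For other steps we use induction on the position. The case of an abstraction is immediate. Let
$s=g(\ldots,s_j,\ldots)$ and $t=g(\ldots,t_j,\ldots)$ with $s_j\to t_j$. By induction, $t_j$ is
safe and $\ell(s_j)\rpo\ell(t_j)$. By Lemma~\ref{lem:proj}(3), $s^\bullet\To^*t^\bullet$. So $t$
is safe and $\alpha=h(s^\bullet)\geq h(t^\bullet)=\beta$. Therefore
\[ \ell(s)\ \rpo\ g_\alpha(\ldots,\ell(t_j),\ldots)\ \geq_{\mathrm{rpo}}\
g_\beta(\ldots,\ell(t_j),\ldots)=\ell(t). \qedhere \]
\end{proof}

\begin{thm}[Preservation and reflection of termination]\label{thm:sn}
Let $R$ be any CRS.
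\begin{enumerate}
\item A pure term is terminating in $R$ if and only if it is terminating in $\NN(R)$.
\item $R$ is terminating if and only if all well-formed terms are terminating in $\NN(R)$.
\item If $R$ is guarded, then $R$ is terminating if and only if the NRS $\NN(R)$ is terminating.
\end{enumerate}
\end{thm}
\begin{proof}
An infinite reduction in $R$ gives one in $\NN(R)$ by Theorem~\ref{thm:sim}(1). Conversely, a
pure term that terminates in $R$ is well-formed and safe, and if $R$ is terminating then every
term is safe. So Lemma~\ref{lem:safe} gives (1) and (2). If $R$ is also guarded, the lemma
applies to all ground terms, and Corollary~\ref{cor:exact} extends termination to terms with
unknowns.
\end{proof}

Guardedness is used only for ill-formed terms, where it prevents an ill-formed closure from
changing its meaning during a reduction. Lemma~\ref{lem:box} removes this hypothesis.

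\begin{cor}\label{cor:main}
Let $R$ be any CRS and $N=\NN(R^\Box)$. Then $N$ is a closed NRS, finite if $R$ is finite, and
$N$ is terminating if and only if $R$ is. The map $t\mapsto t^\Box$ preserves and reflects
reachability, normal forms, and termination and confluence of each term. In particular, $R$ is
confluent if $N$ is.\qed
\end{cor}

\section{Confluence on Terms with Unknowns}\label{sec:conf}

Corollary~\ref{cor:main} does not say that $N$ is confluent whenever $R$ is. We now show that
this is impossible for finite translations, and possible for infinite ones.

\subsection{Finite Translations}

\begin{lem}\label{lem:dec}
Confluence is decidable for finite terminating closed NRSs.
\end{lem}
\begin{proof}
We use the critical pair lemma for pattern rewrite systems~\cite{MN98,Nip91}. From a finite such
system one can compute finitely many critical peaks $u\leftarrow s\to v$, and the system is
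locally confluent if $u$ and $v$ are joinable for each of them. Here $s$ is a left-hand side
instantiated by a most general unifier of two patterns, and so is itself a
pattern~\cite{Mil91}.

Given $N$, regard $\hat N$ as a pattern rewrite system with one base type, as in~\cite{OR94}.
An abstraction $[a]t$ is read as $\mathsf{abs}(\lambda a.t)$, and meta-variables and the symbols
$\bX$ are read as free variables. On open terms its steps are those of $\hat N$, and the source
of each critical peak is an open term for a suitable saturated context. By
Theorem~\ref{thm:exact}, if $N$ is confluent then all critical peaks are joinable. If they are
all joinable, then $N$ is locally confluent, and so confluent by Newman's lemma. Joinability is
decidable because $N$ is finite and terminating.
\end{proof}

This argument does not apply to confluence of a CRS. The terms of a CRS contain no
meta-variables, so a peak whose source contains one need not be joinable.

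\begin{lem}\label{lem:undec}
Confluence is undecidable for finite terminating CRSs, even for substitution-free ones.
\end{lem}
\begin{proof}
Let $(u_1,v_1),\ldots,(u_n,v_n)$ be an instance of Post's correspondence problem over $\{0,1\}$.
The signature consists of unary symbols $p_1,\ldots,p_n,0,1,k$, a binary $E$, a ternary $T$, and
constants $\varepsilon$ and $\ok$. Words act on terms as compositions of unary symbols. The rules
are
\[
\begin{array}{rcll}
k([x]Z(x)) &\To& \ok\\
k([x]p_i(Z(x))) &\To& T([x]p_i(Z(x)),\varepsilon,\varepsilon)\\
T([x]p_i(Z(x)),U,V) &\To& T([x]Z(x),u_i(U),v_i(V))\\
T([x]x,U,V) &\To& E(U,V)\\
T([x]Y,U,V) &\To& \ok\\
T([x][y]Z(x,y),U,V) &\To& \ok\\
T([x]g(Z_1(x),\ldots,Z_q(x)),U,V) &\To& \ok & (g\notin\{p_1,\ldots,p_n\})\\
E(d(U),d(V)) &\To& E(U,V) & (d\in\{0,1\})\\
E(P,Q) &\To& \ok,
\end{array}
\]
where in the last rule $P\in\{\varepsilon,0(U),1(U)\}$ and $Q\in\{\varepsilon,0(V),1(V)\}$ have
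different heads. Give $p_i$ the weight $|u_i|+|v_i|+1$, give $k$ the weight $5$ and $T$ the
weight $2$, and give all other symbols the weight $1$. The rules are substitution-free and
duplicate no meta-variable, and every step lowers the total weight. So the CRS terminates.

Call $[x]p_{i_1}(\cdots p_{i_m}(x)\cdots)$, with $m\geq0$, a \emph{code}. Codes are normal forms.
A step replaces a subterm headed by $k$, $T$ or $E$ with one headed by $T$, $E$ or $\ok$. So an
abstraction $A$ that is not a code never reduces to a code. For such an $A$, every term
$T(A,s,t)$ is a redex, and each of its one-step reducts is $\ok$ or has the same form. Hence its
only normal form is $\ok$, and the same holds for $k(A)$.

If $A$ is a code with $m\geq1$, then $k(A)$ has the one-step reducts $\ok$ and
$T(A,\varepsilon,\varepsilon)$. The latter reduces deterministically to
\[ E(u_{i_m}\cdots u_{i_1}(\varepsilon),\ v_{i_m}\cdots v_{i_1}(\varepsilon)), \]
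and then to $\ok$ if the two words differ, or to the normal form $E(\varepsilon,\varepsilon)$ if
they are equal. So if the instance has a solution, the CRS is not confluent.

Suppose that it has none. By Newman's lemma it suffices to join the peaks of two steps, one of
which is at the root. If the source is $k(A)$, or is $T(A,s,t)$ with $A$ not a code, then its
only normal form is $\ok$, and the peak is joinable. The other redexes are headed by $E$, or are
$T(A,s,t)$ with $A$ a code. Exactly one rule applies to them at the root. Any other step is
inside the instance of $U$ or $V$, each of which occurs at most once in that left-hand side, so
the peak is joinable. Thus the CRS is confluent exactly when the instance has no solution.
\end{proof}

\begin{thm}[No finite exact translation]\label{thm:imposs}
There is no algorithm that, given a finite terminating CRS $R$, returns a finite terminating
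closed NRS that is confluent if and only if $R$ is.
\end{thm}
\begin{proof}
Together with Lemma~\ref{lem:dec}, such an algorithm would decide the problem of
Lemma~\ref{lem:undec}.
\end{proof}

The theorem assumes nothing about the form of the translation, but it does use finiteness of the
signature. There is a second obstruction, which is independent of the signature. Consider
\[
\begin{gathered}
h([a][b]Z(a,b))\To f([a][b]Z(a,b)),\qquad h([a][b]Z(a,b))\To f([b][a]Z(a,b)),\\
f([a][b]Z(a,b))\To Z(0,0).
\end{gathered}
\]
Over any signature this CRS terminates, since twice the number of symbols $h$ plus the number of
symbols $f$ decreases. It is confluent, since its only non-trivial critical pair is joinable.
Its first two rules are already closed nominal rules, and the translation of~\cite{DF15} keeps
them.

\begin{prop}\label{prop:sym}
Let $N$ be a terminating and confluent closed NRS, finite or not, containing the first two rules
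above. Then $f([a][b]0)$ and $f([a][b]1)$ have the same normal form in $N$. So $N$ cannot
simulate the third rule without making the constants $0$ and $1$ joinable.
\end{prop}
\begin{proof}
Let $\bX$ be binary, and let $w$ be the normal form of the open term $f([a][b]\bX(a,b))$.
Exchanging the two arguments of $\bX$ everywhere is an automorphism of the rewriting relation.
It sends $w$ to the normal form $w'$ of $f([b][a]\bX(a,b))$. Both $w$ and $w'$ are reducts of
$h([a][b]\bX(a,b))$, so $w=w'$. The arguments of $\bX$ in an open term are distinct atoms, so
$\bX$ does not occur in $w$. Replacing each $\bX(\ldots)$ by $0$, or by $1$, in the reduction to
$w$ shows that both terms in the statement reduce to $w$.
\end{proof}

\subsection{An Exact Translation with Infinitely Many Rules}

\begin{defi}[Instance system]
Let $R$ be a CRS over $\Sigma$. For each root step $s\To t$ between $\Sigma$-terms, the system
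$\II(R)$ has the rule obtained from $s\to t$ by replacing each free atom $x$ with a nullary
meta-variable $Z_x$.
\end{defi}

These rules are substitution-free, so $\II(R)$ is a closed NRS over $\Sigma$. Its set of rules is
decidable if $R$ is finite. In this subsection $\to$ refers to $\II(R)$, and $\theta$ ranges
over capture-avoiding substitutions of open terms for atoms. The root steps of $\II(R)$ are the
pairs $s\theta\to t\theta$, where $s\To t$ is a root step of $R$. Consequently $\to$ and $\To$
coincide on $\Sigma$-terms, and
\begin{equation}\label{eq:lift}
c\To c'\text{ implies }c\theta\to c'\theta\qquad\text{for all $\Sigma$-terms $c,c'$.}
\end{equation}

A rule of $\II(R)$ cannot inspect an abstraction whose atom is an argument of some $\bX$. We
therefore treat such abstractions as foreign material, like the symbols $\bX$ themselves.

\begin{defi}[Aliens]
The set $\al(t)$ of \emph{aliens} of an open term $t$ is given by $\al(a)=\emptyset$,
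$\al(\bX(\vec a))=\{\bX(\vec a)\}$, $\al(f(\vec t\,))=\bigcup_i\al(t_i)$ and
\[ \al([a]t)=\begin{cases}\{[a]t\}&\text{if $a$ is free in a member of $\al(t)$,}\\
\al(t)&\text{otherwise.}\end{cases} \]
A term $A$ is an \emph{alien} if $\al(A)=\{A\}$. Take a new atom $x_A$ for each alien $A$,
enlarging the supply of atoms for this purpose. The $\Sigma$-term $\cp(t)$ is obtained from $t$
by replacing each outermost alien $A$ with $x_A$. A step is \emph{inner} if it takes place inside
an alien, and \emph{outer} otherwise.
\end{defi}

The free atoms of the aliens of $t$ are free in $t$. So $t$ is recovered from $\cp(t)$ by the
capture-avoiding substitution of each $A$ for $x_A$.

\begin{lem}[Decomposition]\label{lem:cap}
Let $c$ be a $\Sigma$-term and $t$ an open term.
\begin{enumerate}
\item $\cp(c\theta)=c(\cp\circ\,\theta)$, and $\al(c\theta)$ is the union of the sets
$\al(\theta(x))$ for $x$ free in $c$.
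\item If $t\to t'$ is outer, then $\cp(t)\To\cp(t')$ and $\al(t')\subseteq\al(t)$.
\item If $t\to t'$ is inner, then $t=c'\theta$ and $t'=c'\theta'$ for a $\Sigma$-term $c'$.
Here $\theta$ maps atoms that each occur once in $c'$ to the aliens of $t$, and $\theta'$ is
obtained from $\theta$ by one step in one of these aliens.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is proved by induction on $c$. An atom bound in $c$ is not free in the terms that
$\theta$ introduces, hence not in their aliens. So no abstraction of $c$ becomes an alien.

For (2), a root step is $s\theta\to s'\theta$ with $s\To s'$. By (1), the two caps are
$s(\cp\circ\,\theta)$ and $s'(\cp\circ\,\theta)$, which are related by $\To$. The inclusion also
follows from (1), since the free atoms of $s'$ are free in $s$. Both conclusions pass through
function symbols. They also pass through an abstraction $[a]$ that is not an alien: $a$ is not
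free in any alien of the body before the step, and so not after it either.

For (3), let $c'$ be $\cp(t)$ with a separate atom for each occurrence of an alien.
\end{proof}

\begin{thm}[Exact translation]\label{thm:inf}
For every CRS $R$, the closed NRS $\II(R)$ has the same steps as $R$ on ground terms. It is
terminating if and only if $R$ is, and confluent if and only if $R$ is.
\end{thm}
\begin{proof}
By Corollary~\ref{cor:exact}, it remains to show that if $R$ is confluent then so is every open
term.

Let $\rk(t)$ be the largest rank of an alien of $t$, or $0$ if there is none. For aliens, put
$\rk(\bX(\vec a))=1$ and $\rk([a]u)=1+\rk(u)$. By Lemma~\ref{lem:cap} and induction on terms,
steps do not increase rank.

Call an alien \emph{permanent} if all its reducts are aliens, and call a term \emph{stable} if
all its aliens are permanent. By Lemma~\ref{lem:cap}, reducts of stable terms are stable. Every
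term has a stable reduct, by induction on rank. Indeed, by Lemma~\ref{lem:cap}(1) it is enough to
consider an alien $A$ that is not permanent. Then $A=[a]u$ reduces to a term $[a]u'$ that is not
an alien, and $\rk([a]u')=\rk(u')\leq\rk(u)<\rk(A)$.

We show by induction on $n$ that all terms of rank at most $n$ are confluent. For $n=0$ this is
confluence of $R$. Let $n>0$, and consider only terms of rank at most $n$.

\smallskip\noindent\emph{Aliens are confluent.}
A term $\bX(\vec a)$ is a normal form. The reductions of an alien $[a]u$ are those of $u$, which
has smaller rank. In particular, joinability is an equivalence relation on permanent aliens.

\smallskip\noindent\emph{Stable terms are confluent.}
For stable $t$, let $\cp'(t)$ be $\cp(t)$ with $x_A$ and $x_B$ identified whenever $A$ and $B$
are joinable. By Lemma~\ref{lem:cap}, an inner step leaves $\cp'$ unchanged and an outer step
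gives a step of $R$. So if $t\to^*t_1,t_2$, then $\cp'(t_1)$ and $\cp'(t_2)$ have a common
reduct $c$ in $R$. For each joinability class, choose a common reduct of the finitely many
aliens of $t_1$ and $t_2$ in that class. This defines a substitution $\theta$ with
$t_i\to^*\cp'(t_i)\theta\to^*c\theta$, by~\eqref{eq:lift}. Hence joinability is an equivalence
relation on stable terms.

\smallskip\noindent\emph{All terms are confluent.}
A \emph{witness} of $t$ is obtained by replacing each outermost occurrence of an alien with one
of its stable reducts. It is a reduct of $t$, and is stable by Lemma~\ref{lem:cap}(1). Any two
witnesses of $t$ are joinable, because aliens are confluent. We show that if $t\to t'$, then the
witnesses of $t$ and of $t'$ lie in the same joinability class.

If the step is outer, let $\theta$ send each $x_A$ to a stable reduct of $A$. Then
$\cp(t)\theta$ and $\cp(t')\theta$ are witnesses of $t$ and $t'$, and the first reduces to the
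second by Lemma~\ref{lem:cap}(2) and~\eqref{eq:lift}. If the step is inner, write $t=c\theta$
and $t'=c\theta'$ as in Lemma~\ref{lem:cap}(3). By Lemma~\ref{lem:cap}(1), a witness of $t'$ has
the form $c\theta''$, where each $\theta''(x)$ is a witness of $\theta'(x)$. So $\theta''(x)$ is
a stable reduct of $\theta(x)$, and $c\theta''$ is a witness of $t$ as well.

Thus the witnesses of all reducts of $t$ lie in one class. Since every term reduces to its
witnesses, any two reducts of $t$ are joinable.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The $\beta$-rule}

The rule $\mathsf{app}(\mathsf{lam}([a]Z(a)),Z')\To Z(Z')$ has one site. In nominal notation its
translation is
\[
\begin{array}{rrcl}
\vdash & \mathsf{app}(\mathsf{lam}([a]Z),Z') &\to& \cl([a]Z,[a]Z,Z')\\
\vdash & \cl([a]a,[a]Z,Z') &\to& Z'\\
a\#U\vdash & \cl([a]U,[a]Z,Z') &\to& U\\
b\#Z,\ b\#Z'\vdash & \cl([a][b]U,[a]Z,Z') &\to& [b]\cl([a]U,[a]Z,Z'),
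\end{array}
\]
together with (fun) for $\mathsf{app}$ and $\mathsf{lam}$. Apart from the unused second argument
of $\cl$, these are the usual rules for explicit substitution with names.

\subsection{Rules that Build their Arguments}

For the CRS of Example~\ref{exa:loop}, the main rule and (var) are
\[ f([a]Z)\to\cl([a]Z,[a]Z),\qquad \cl([a]a,[a]Z)\to f([b]0). \]
The term $f([b]0)$ is now built only at an occurrence of $a$, and the loop has disappeared:
$f([b]0)\to\cl([a]0,[a]0)\to0$.

The rule $g([a]Z(a))\To[y]Z(h(Z(y)))$ has two nested sites below a binder. Writing $A$ for
$[a]Z(a)$, the main rule and the two rules (var) are
\[ g(A)\to[y]\cl_1(A,A,y),\qquad \cl_1([a]a,A,Y)\to h(\cl_2(A,A,Y)),\qquad
\cl_2([a]a,A,Y)\to Y. \]
The stored copy of $A$ allows the inner meta-application to be started when it is needed.

\section{Conclusions and Future Work}\label{sec:concl}

Closed NRSs are exactly the substitution-free CRSs, rewriting on open terms. Every CRS can be
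turned into such a system without changing reachability or termination, and finite systems stay
finite. Nominal termination analysis therefore loses nothing when it is applied to CRSs through
this translation. Confluence behaves differently: it transfers on well-formed ground terms, and
on all terms if infinitely many rules are allowed, but no algorithm transfers both properties to
finite NRSs.

Two questions remain open. The first is whether the boxes in Corollary~\ref{cor:main} can be
avoided while keeping termination on ill-formed terms. The second concerns finite CRSs that stay
confluent under every extension of their signature, for which the argument of
Theorem~\ref{thm:imposs} does not apply. We do not know whether they have finite translations
that preserve both termination and confluence with unknowns. By Proposition~\ref{prop:sym}, such
a translation would have to change even rules that are already nominal.

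\begin{thebibliography}{99}

\bibitem{AOS10}
C.~Appel, V.~van Oostrom, and J.~G. Simonsen.
Higher-order (non-)modularity.
In \emph{RTA 2010}, LIPIcs 6, pages 17--32, 2010.

\bibitem{BKR97}
G.~Barthe, F.~Kamareddine, and A.~R\'ios.
Explicit substitutions for the $\lambda\Delta$-calculus.
In \emph{ALP/HOA 1997}, LNCS 1298. Springer, 1997.

\bibitem{BG99}
R.~Bloo and H.~Geuvers.
Explicit substitution: on the edge of strong normalization.
\emph{Theoretical Computer Science}, 211:375--395, 1999.

\bibitem{BR96}
R.~Bloo and K.~H. Rose.
Combinatory reduction systems with explicit substitution that preserve strong normalisation.
In \emph{RTA 1996}, LNCS 1103, pages 169--183. Springer, 1996.

\bibitem{DG01}
R.~David and B.~Guillaume.
A $\lambda$-calculus with explicit weakening and explicit substitution.
\emph{Mathematical Structures in Computer Science}, 11(1):169--206, 2001.

\bibitem{Der82}
N.~Dershowitz.
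Orderings for term-rewriting systems.
\emph{Theoretical Computer Science}, 17:279--301, 1982.

\bibitem{DF15}
J.~Dom\'inguez and M.~Fern\'andez.
From nominal to higher-order rewriting and back again.
\emph{Logical Methods in Computer Science}, 11(4:9):1--41, 2015. arXiv:1509.05318.

\bibitem{DF21}
J.~Dom\'inguez and M.~Fern\'andez.
Nominal syntax with atom substitutions.
\emph{Journal of Computer and System Sciences}, 119:34--59, 2021.

\bibitem{DGM10}
G.~Dowek, M.~J. Gabbay, and D.~P. Mulligan.
Permissive nominal terms and their unification: an infinite, co-infinite approach to nominal
techniques.
\emph{Logic Journal of the IGPL}, 18(6):769--822, 2010.

\bibitem{FG07}
M.~Fern\'andez and M.~J. Gabbay.
Nominal rewriting.
\emph{Information and Computation}, 205(6):917--965, 2007.

\bibitem{FGM04}
M.~Fern\'andez, M.~J. Gabbay, and I.~Mackie.
Nominal rewriting systems.
In \emph{PPDP 2004}, pages 108--119. ACM, 2004.

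\bibitem{Har89}
T.~Hardin.
Confluence results for the pure strong categorical logic CCL: $\lambda$-calculi as subsystems of
CCL.
\emph{Theoretical Computer Science}, 65:291--342, 1989.

\bibitem{KNO90}
D.~Kapur, P.~Narendran, and F.~Otto.
On ground-confluence of term rewriting systems.
\emph{Information and Computation}, 86(1):14--31, 1990.

\bibitem{Kes09}
D.~Kesner.
A theory of explicit substitutions with safe and full composition.
\emph{Logical Methods in Computer Science}, 5(3), 2009.

\bibitem{Kik22}
K.~Kikuchi.
Ground confluence and strong commutation modulo alpha-equivalence in nominal rewriting.
In \emph{ICTAC 2022}, LNCS 13572, pages 255--271. Springer, 2022.

\bibitem{Klop80}
J.~W. Klop.
\emph{Combinatory reduction systems}.
PhD thesis, Utrecht University, 1980.

\bibitem{KMTV94}
J.~W. Klop, A.~Middeldorp, Y.~Toyama, and R.~de Vrijer.
Modularity of confluence: a simplified proof.
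\emph{Information Processing Letters}, 49:101--109, 1994.

\bibitem{KOR93}
J.~W. Klop, V.~van Oostrom, and F.~van Raamsdonk.
Combinatory reduction systems: introduction and survey.
\emph{Theoretical Computer Science}, 121:279--308, 1993.

\bibitem{LV12}
J.~Levy and M.~Villaret.
Nominal unification from a higher-order perspective.
\emph{ACM Transactions on Computational Logic}, 13(2):10:1--10:31, 2012.

\bibitem{MN98}
R.~Mayr and T.~Nipkow.
Higher-order rewrite systems and their confluence.
\emph{Theoretical Computer Science}, 192(1):3--29, 1998.

\bibitem{Mel95}
P.-A. Melli\`es.
Typed $\lambda$-calculi with explicit substitutions may not terminate.
In \emph{TLCA 1995}, LNCS 902, pages 328--334. Springer, 1995.

\bibitem{Mil91}
D.~Miller.
A logic programming language with lambda-abstraction, function variables, and simple
unification.
\emph{Journal of Logic and Computation}, 1(4):497--536, 1991.

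\bibitem{Nip91}
T.~Nipkow.
Higher-order critical pairs.
In \emph{LICS 1991}, pages 342--349. IEEE, 1991.

\bibitem{OR94}
V.~van Oostrom and F.~van Raamsdonk.
Comparing combinatory reduction systems and higher-order rewrite systems.
In \emph{HOA 1993}, LNCS 816, pages 276--304. Springer, 1994.

\bibitem{Rey72}
J.~C. Reynolds.
Definitional interpreters for higher-order programming languages.
In \emph{Proceedings of the ACM Annual Conference}, pages 717--740, 1972.

\bibitem{UPG04}
C.~Urban, A.~M. Pitts, and M.~J. Gabbay.
Nominal unification.
\emph{Theoretical Computer Science}, 323:473--497, 2004.

\bibitem{Zan95}
H.~Zantema.
Termination of term rewriting by semantic labelling.
\emph{Fundamenta Informaticae}, 24:89--105, 1995.

\end{thebibliography}

\end{document}
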